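\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathcal E}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\begin{document}

\title[Rotating Eshelby inclusions]{Vertical envelopes and the strong Eshelby conjecture for rotating inclusions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
An ellipsoid undergoing a uniform transformation inside an isotropic elastic solid is strained uniformly. The strong Eshelby conjecture says that no other inclusion in $\R^3$ has this property, even for a single transformation strain. For a range of axially symmetric strains, including the volume-preserving ones, it was recently proved for inclusions that do not rotate. We prove it in the same range for rotating inclusions whose second moments satisfy an explicit inequality. This inequality holds in every orientation if the largest principal second moment is at most five times the smallest one. No symmetry, regularity or closeness to an ellipsoid is assumed. The conjecture in full generality remains open.
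\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Eshelby \cite{E57}, a uniform transformation of an ellipsoidal part of an infinite isotropic elastic solid produces a uniform strain in this part. He conjectured \cite{E61} that only ellipsoids have this property. If uniformity is required for all transformation strains, the conjecture was proved by Kang and Milton \cite{KM} and by Liu \cite{Liu}. The {\em strong} conjecture requires it for only one non-zero transformation strain. It is known when the principal values of this strain are all equal or all different, see \cite{ACK}. There remain the strains
\begin{equation}
\mbox{diag}(p,p,q), \qquad p \neq q .
\label{strain}
\end{equation}
For them the problem depends on the single number $c=(p+\nu q)/(q-p)$, where $\nu$ is Poisson's ratio.

Some conditional results on the strains (\ref{strain}) were obtained in \cite{YHW}. Song proved the conjecture for $c\le -1$ and for $c \geq 1/2$, and Zhang and Cui treated small perturbations of certain ellipsoids. We know these two works from the account in \cite{M}, where Song's theorem is also reproved. Mortazavi \cite{M} proved the conjecture for $-1<c\le 0$ provided that the inclusion {\em does not rotate}, that is, the displacement is curl-free in it. This range contains the volume-preserving strains $q=-2p$, for which $c=-(1-2\nu)/3$. A non-rotating inclusion turns out to have a plane of symmetry, and the proof in \cite{M} uses this plane to pass to an equilibrium potential in $\R^5$. The case of rotating inclusions is left there as an open problem.

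We solve this problem for all inclusions whose matrix of second moments lies in an explicit open set (Theorem \ref{main} below). This set contains the matrices of all non-rotating inclusions, and also all matrices whose eigenvalues differ by a factor of at most $5$, whatever their principal axes are. Our result falls short of a complete solution: rotating inclusions outside this set are not covered, and neither is the range $0<c<1/2$.

The general scheme comes from \cite{M}, where the conjecture is reduced to the sign of a certain functional, and this sign is found from a monotonicity formula. We deform the Newtonian potential directly in $\R^3$, by taking concave envelopes along vertical lines. Without a plane of symmetry the derivative of the functional acquires an extra term, which reflects the bending of the surface formed by the midpoints of the chords of the envelope. Our main step (Lemma \ref{bend}) identifies the integral of this term with a Dirichlet integral. This allows us to correct the functional so that it becomes monotone.

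\subsection{Notation and definitions}

We write points of $\R^3$ as $x=(x',z)$ with $z=x_3$, and call the direction of $e=(0,0,1)$ {\em vertical}. An {\em inclusion} is a non-empty bounded connected open set $\Omega$; we always place its centroid at the origin. A set is said to be an {\em ellipsoid} if it differs from a solid ellipsoid by a set of measure zero.

For a compactly supported measure $\rho$ put
$$N=-\frac{1}{4\pi|x|}*\rho, \qquad u=\partial_z N, \qquad \E=\int|\nabla N|^2dx, \qquad M=\int x\otimes x\,d\rho ,$$
so that $\Delta N=\rho$. When speaking of a set $\Omega$, we apply this notation to its characteristic function $\rho=\chi_\Omega$, and we also put $T=-\frac1{8\pi}\partial_z^2|x|*\chi_\Omega$.

By Kelvin's formula, the transformation strain (\ref{strain}) in $\Omega$ produces the displacement
\begin{equation}
\frac{p-q}{1-\nu}\Big(\nabla(T-cN)-2(1-\nu)\,u\,e\Big),
\label{displ}
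\end{equation}
see e.g. Lemma 2.1 of \cite{M}, where the parameter is twice our $c$. Here $-1<\nu<1/2$; the incompressible case $\nu=1/2$, $q=-2p$ may be included too. The inclusion is {\em uniformly strained} if the symmetric gradient of the field (\ref{displ}) is constant in $\Omega$ or, equivalently, if this field is affine in $\Omega$.

For a positive definite matrix $M$ define $k=k(M)>0$, $L=L(M)\in\R^2$ and $n\in \R^3$ by
$$M^{-1}e=k\,n, \qquad n=(-L,1).$$
If $P$ is the upper left $2\times2$ block of $M$ and $m=(M_{13},M_{23})$, then $L=P^{-1}m$ and $1/k=n\cdot Mn=M_{33}-m\cdot L$. So $z=L\cdot x'$ is the least squares plane of the measure.

\begin{definition} \rm
A set with the matrix of second moments $M$ is {\em admissible} if
$$\theta(M):=\sup_{r\ge0}\ \frac{k(M)\,|L(M+rI)|}{k(M+rI)}<\sqrt3 .$$
\end{definition}

The last fraction tends to $k(M)|m|$ as $r\to\infty$, locally uniformly in $M$, so $\theta$ is a continuous function. A uniformly strained inclusion does not rotate if and only if $m=0$ (\cite{M}, Lemma 3.2), that is, if and only if $\theta=0$. Other classes of admissible sets are described in \S\ref{exam}.

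\section{An obstruction to the uniformity of strain}

\begin{theorem}
\label{main}
If $c\le0$, then every uniformly strained admissible inclusion is an ellipsoid.
\end{theorem}

We use the unitary Fourier transform and the symbol $\Phi(\xi)=\xi_3^2/|\xi|^2$. For a measure $\rho$ with centroid $0$, finite energy $\E$ and invertible $M$, put
$$A_{ij}=-\frac12\int\partial_i\partial_j\Phi\ |\hat\rho|^2\,d\xi, \qquad F=-\tr(M^{-1}A).$$
Since $\E=\int|\xi|^{-2}|\hat\rho|^2d\xi$, the entries of $A$ are quadratic forms which are bounded in the energy norm.

\begin{theorem}
\label{ineq}
Let $\Omega$ be an admissible bounded measurable set of positive measure with centroid $0$, and let $u$ coincide with an affine function almost everywhere on $\Omega$. Then $F\ge0$, and $F=0$ only if $\Omega$ is an ellipsoid.
\end{theorem}

This theorem is proved in \S\S\ref{env}--\ref{limit}. Theorem \ref{main} follows at once from it and the next lemma, which restates in our notation the reduction made in \cite{M}.

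\begin{lemma}
\label{red}
If an inclusion $\Omega$ is uniformly strained, then $u$ is affine in $\Omega$ and $F=2cD$, where
$$D=1-\int_\Omega M^{-1}x\cdot\nabla N\,dx\ \ge\ 0 .$$
\end{lemma}

{\it Proof.} The curl of (\ref{displ}) is constant in $\Omega$, so $\partial_1u$ and $\partial_2u$ are constant. Since $u$ is harmonic in $\Omega$, it is affine there. Hence so is $\nabla(T-cN)$.

The field $U=\nabla T-ue$ is divergence-free, and $\hat U=\frac i2\hat\chi_\Omega\nabla\Phi$. By Plancherel's formula and an integration by parts, $\int_\Omega x_iU_j\,dx=A_{ij}/2$. In $\Omega$ we have $U=c\nabla N+U_0$, where $U_0$ is affine and $\dv U_0=-c$. Since $\int_\Omega M^{-1}x\cdot U_0\,dx=\dv U_0$, we get $F=2cD$.

Let $I\subset\R$ be a bounded measurable set, $\alpha_0\in\R$, and $\psi(\alpha)=|I\cap(-\infty,\alpha)|-|I|/2$. Then $\int_I\psi^2=|I|^3/12\le\int_I(\alpha-\alpha_0)^2d\alpha$. By the Cauchy--Schwarz inequality,
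$$\int_I\int_I|\alpha-\alpha'|\,d\alpha\,d\alpha'=4\int_I(\alpha-\alpha_0)\psi(\alpha)\,d\alpha\le4\int_I(\alpha-\alpha_0)^2d\alpha .$$
Put $Q(x)=x\cdot M^{-1}x$. For a unit vector $\omega$ and $b\in\omega^\perp$ let $I_b=\{\alpha: b+\alpha\omega\in\Omega\}$. The linear function $l(x)=\omega\cdot M^{-1}x/Q(\omega)$ has slope $1$ along $\omega$, and $\int_\Omega l^2=1/Q(\omega)$. Therefore
\begin{align*}
1-D&=\frac1{8\pi}\int_\Omega\int_\Omega\frac{Q(x-y)}{|x-y|^3}\,dx\,dy\\
&=\frac1{16\pi}\int_{S^2}Q(\omega)\int_{\omega^\perp}\int_{I_b}\int_{I_b}|\alpha-\alpha'|\,d\alpha\,d\alpha'\,db\,d\omega\\
&\le\frac1{4\pi}\int_{S^2}Q(\omega)\int_\Omega l^2\,dx\,d\omega=1 . \qquad\Box
\end{align*}

\section{Vertical envelopes of potentials}
\label{env}

In this section and the next one, $N$ is the potential of finitely many positive point masses with centroid $0$. In particular, it is a semialgebraic function. We fix $a>0$ and let $t$ run over $(0,a]$. A dot denotes the derivative in $t$, while $\nabla$ and $\Delta$ act only in $x$.

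Define $N_t$ by the condition that, on every vertical line, $N_t-tz^2/2$ is the least concave majorant of $N-tz^2/2$. Explicitly,
\begin{equation}
N_t(x)=\sup_{\alpha,\alpha'>0}\left(\frac{\alpha'N(x-\alpha e)+\alpha N(x+\alpha'e)}{\alpha+\alpha'}-\frac{t\alpha\alpha'}{2}\right).
\label{sup}
\end{equation}
Put $u_t=\partial_zN_t$, $\rho_t=\Delta N_t$ and $K_t=\{N_t>N\}$. The sets $K_t$ decrease as $t$ grows. The points outside $K_t$ are called {\em contact points}, and the components of the intersections of $K_t$ with vertical lines are called {\em chords}. On a chord with the ends $z_\pm=g\pm f$ we have
$$u_t=tz-s,$$
where $s$ is constant along the chord. Put $Z=\frac12(f^2-(z-g)^2)$ on each chord and $Z=0$ at the contact points. Then
\begin{equation}
v(t):=\int Z\,dx=\int(\partial_zZ)^2dx ,
\label{vv}
\end{equation}
since both integrands have the integral $\zeta=2f^3/3$ over a chord. The symbols $\E,M,A,F,k,L,n$ now refer to $\rho_t$ and are functions of $t$.

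We need some standard facts on functions of bounded variation, see \cite{AFP}, Chapter 3. A bounded function which is semialgebraic or, more generally, definable in an o-minimal structure has locally bounded variation. Indeed, the number of its intervals of monotonicity on a line is uniformly bounded \cite{vdD}. For bounded functions of bounded variation, Vol'pert's product rule $\partial(\varphi\psi)=\overline\varphi\,\partial\psi+\overline\psi\,\partial\varphi$ holds, where the bar denotes the mean of the two one-sided values.

Let $w(x,t)$ be a Lipschitz function whose first derivatives have locally bounded variation. On a smooth hypersurface $t=\tau(x)$ denote by $[\,\cdot\,]$ the value from the side $t<\tau$ minus the value from the side $t>\tau$. The tangential derivatives of $w$ do not jump. Hence the jump of $\nabla w$, and the part of the measure $\Delta w$ carried by this hypersurface, are given by
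\begin{equation}
[\nabla w]=-[\dot w]\,\nabla\tau, \qquad \Delta w\big|_{t=\tau}=-[\dot w]\,|\nabla\tau|^2\,\delta(t-\tau).
\label{jump}
\end{equation}
The product rule gives $\partial_t|\nabla w|^2=2\dv(\dot w\nabla w)-2\,\overline{\dot w}\,\Delta w$. So, if $\nabla w(\cdot,t)\in L^2$ and $\dot w=0$ for large $|x|$, then
\begin{equation}
\frac{d}{dt}\int|\nabla w|^2dx=-2\int\overline{\dot w}\,\Delta w
\label{dir}
\end{equation}
in the sense of distributions; the right-hand side is the projection of a measure to the $t$-axis.

\begin{lemma}
\label{struct}
1. The functions $N_t$ and $u_t$ are semialgebraic and Lipschitz in $(x,t)$ for $t\geq t_0>0$. The sets $K_t$ are open and bounded. The distribution $\rho_t$ is a positive measure with the potential $N_t$, with the same total mass as the given point masses, and with centroid $0$. For almost all $t$ it is concentrated on $K_t$.

2. There is a closed semialgebraic set $\Sigma$ in the space of pairs $(x',t)$, containing only finitely many points over each $x'$, outside which the chords have disjoint closures and their ends are analytic functions of $(x',t)$. These ends form hypersurfaces $t=\tau(x)$ with $\partial_z\tau\ne0$. Over the complement of $\Sigma$ we have $\dot N_t=-Z$, and $\rho_t$ has a density, which is affine on each chord and takes at its ends the values
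\begin{equation}
\rho_\pm=f\,|\nabla\tau|^2/|\partial_z\tau| .
\label{ends}
\end{equation}

3. $\dot M=-2vI$. As $t\to0$, the eigenvalues of $M$ have the exact order $t^{-2/3}$, while $\E$ and $\int|\nabla(zu_t-2N_t)|^2dx$ are $O(t^{1/3})$.
\end{lemma}

{\it Proof.} Put $r=t^{-1/3}$. If $|x|\ge Cr$ with a large $C$, then $N(x+\alpha e)\le N(x)+\alpha u(x)+t\alpha^2/2$ for all $\alpha$. For $|\alpha|\le|x|/2$ this follows from $\partial_z^2N\le t$, and for the other $\alpha$ from $N\le0$. So $K_t$ lies in the ball of radius $Cr$, where $C$ depends only on $a$, the total mass and the radius of a ball containing the masses. Taking $\alpha=\alpha'=3Cr$ in (\ref{sup}) for the points of this ball, we get $N_t\ge-C'/r$ everywhere. Hence the contact points keep away from the masses, and for small $t$ their distance from the origin is at least $r/C''$.

Thus $N$ can be truncated from below without changing $N_t$. The concave envelope on a compact interval does not increase uniform distances, so $N_t$ is continuous in $(x,t)$. It is differentiable in $z$, since $N$ is smooth at the contact points. By concavity, $u_t$ is then continuous in $(x,t)$. By (\ref{sup}), $N_t$ is semialgebraic and subharmonic. It equals $N$ near infinity, which gives the statements on the potential, mass and centroid of $\rho_t$.

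Let $\Sigma$ consist of the pairs $(x',t)$ for which either $\partial_z^2N=t$ at some contact point over $x'$, or some supporting line touches the graph of $N-tz^2/2$ at three points. This set is closed and semialgebraic. Fix $x'$. In the first case $\partial_z^3N=0$ at the contact point, which leaves finitely many values of $t$. Suppose that the second case occurs for infinitely many $t$. Then on some interval the three points $z_i$ and the supporting line $b-sz$ depend smoothly on $t$. Differentiating $N(x',z_i)=tz_i^2/2-sz_i+b$ and using the tangency, we get three roots of the polynomial $z^2/2-\dot sz+\dot b$. This is impossible.

Outside $\Sigma$ the ends of the chords are analytic by the implicit function theorem. At these ends $N_t-N$ vanishes together with its $z$-derivative, hence together with all its first derivatives in $(x,t)$. It follows that $\dot N_t=-Z$ and $\dot u_t=z-g$ on a chord, and that $\nabla_{x'}N_t$ interpolates linearly the values of $\nabla_{x'}N$ at its ends. In particular, $-\nabla_{x'}s$ is the divided difference of $\nabla_{x'}N$ between two contact points. So all first derivatives of $N_t$ and $u_t$ are bounded outside a nowhere dense semialgebraic set, and these continuous functions are Lipschitz. For small $t$ the same argument gives $|\nabla N_t|=O(r^{-2})$ and $|\nabla u_t|=O(r^{-3})$.

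Differentiating $u_t(z_\pm)=u(z_\pm)$, we find $(t-\partial_z^2N)\dot z_\pm=\mp f\neq0$. So the ends form hypersurfaces $t=\tau(x)$. The first formula (\ref{jump}), applied to the components of $\nabla N_t$, gives $\rho_\pm=\nabla Z\cdot\nabla\tau$. Here $\nabla Z$ is a positive multiple of $\nabla\tau$ and $|\partial_zZ|=f$, which proves (\ref{ends}).

Up to a set of dimension at most one, $\Sigma$ is a finite union of smooth graphs $t=\tau(x')$. Derivatives of functions of bounded variation in $\R^4$ do not charge the preimage of this exceptional set. Over the graphs, (\ref{jump}) gives
\begin{equation}
\rho_t\big|_{t=\tau}=[Z]\,|\nabla\tau|^2\,\delta(t-\tau).
\label{wall}
\end{equation}
A limit of chords lies in $K_t$, except for finitely many points. So the measure (\ref{wall}) also is concentrated on $\{(x,t):x\in K_t\}$. This finishes the proof of statements 1 and 2.

Finally, $M(t')-M(t)=2I\int(N_{t'}-N_t)\,dx$, so that $\dot M=-2vI$. For small $t$ the set $K_t$ lies between two balls with radii of order $r$, so $v$ has the order $r^5$ and $M$ has the order $r^2$. The two integrals in statement 3 are $O(1/r)$ by the above bounds on the derivatives. \hfill $\Box$

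\section{Bending of chords and the monotonicity formula}
\label{mono}

For real compactly supported distributions whose $z$-derivatives belong to $H^{-1}$, put
$$\langle\mu,\mu'\rangle=\int\Phi\,\hat\mu\,\overline{\hat\mu'}\,d\xi, \qquad \|\mu\|^2=\langle\mu,\mu\rangle .$$
For vector distributions we sum over the components. This definition applies to the products of $\rho_t$ with polynomials, since $\partial_z\rho_t=\Delta u_t$. It also applies to $\nabla Z$, and $\|\nabla Z\|^2=v$ by (\ref{vv}). Introduce the vector distributions
$$\eta=M^{-1}x\,\rho_t, \qquad X=\nabla Z+v\eta ,$$
the vectors
$$\omega=M^{-1}\int x\,u_t\,d\rho_t, \qquad J=\int Z\,\nabla u_t\,dx-v\omega ,$$
and the numbers
$$\beta=t-\omega_3, \qquad S=\frac{\|X\|^2}{v}, \qquad R(t)=\int_0^t\frac{dt'}{k(t')}-\frac{\E(t)}2 .$$
The last integral converges by Lemma \ref{struct}.

\begin{lemma}
\label{evol}
The functions $F$, $\beta$ and $R$ are locally Lipschitz on $(0,a]$, and for almost all $t$
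$$\dot F=2S-2k\dot R, \qquad \dot\beta=k(\dot R+2\,n\cdot J), \qquad J_3=v\beta .$$
\end{lemma}

{\it Proof.} The last equality holds because $\partial_zu_t=t$ in $K_t$. The energy is locally Lipschitz, since $\E(t')-\E(t)=-\int(N_{t'}-N_t)\,d(\rho_t+\rho_{t'})$. Below we use two facts: $(N_{t'}-N_t)/(t'-t)\to-Z$ in $L^2$ for almost all $t$; and $\Phi^{1/2}\hat\rho_t$ and $\nabla u_t$, which have equal norms, are locally bounded and weakly continuous in $L^2$.

Integration by parts gives $A_{ij}=\langle x_ix_j\rho_t,\rho_t\rangle-\langle x_i\rho_t,x_j\rho_t\rangle$. The operator with the symbol $\Phi$ sends $\rho_t$ to the bounded function $\partial_zu_t$, which equals $t$ on the open set $K_t$ carrying $\rho_t$. Mollifying this function and passing to the limit, we obtain for almost all $t$
\begin{equation}
A_{ij}=tM_{ij}-\langle x_i\rho_t,x_j\rho_t\rangle .
\label{AB}
\end{equation}

Put $\Psi_{ij}=\partial_i\partial_j\Phi-2e_ie_j|\xi|^{-2}$, so that $A_{ij}+e_ie_j\E=-\frac12\int\Psi_{ij}|\hat\rho_t|^2d\xi$. Differentiating the identity $|\xi|^2\Phi=\xi_3^2$ twice, we get
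$$|\xi|^2\Psi_{ij}=-2(\delta_{ij}\Phi+\xi_i\partial_j\Phi+\xi_j\partial_i\Phi)=O(\Phi^{1/2}).$$
Therefore $A$ is locally Lipschitz, and
$$\dot A_{ij}+e_ie_j\dot\E=2\int(\delta_{ij}\Phi+\xi_i\partial_j\Phi+\xi_j\partial_i\Phi)\,\hat Z\,\overline{\hat\rho_t}\,d\xi .$$
Here $\int\Phi\hat Z\overline{\hat\rho_t}=\int Z\,\partial_zu_t=tv$. For any smooth compactly supported function in place of $Z$ we have
\begin{align*}
\int\xi_i\partial_j\Phi\,\hat Z\,\overline{\hat\rho_t}\,d\xi&=\langle x_j\partial_iZ,\rho_t\rangle-\langle\partial_iZ,x_j\rho_t\rangle\\
&=\int\partial_z(x_jZ)\,\partial_iu_t\,dx-\delta_{ij}\int Z\,\partial_zu_t\,dx-\langle\partial_iZ,x_j\rho_t\rangle .
\end{align*}
The first and the last expressions are continuous in the norm $\|Z\|_{L^2}+\|\partial_zZ\|_{L^2}$, so they are equal for our $Z$ as well. For it the first integral in the second line vanishes, since $\partial_iu_t$ is constant on the chords. Thus
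$$\dot A_{ij}=-e_ie_j\dot\E-2tv\,\delta_{ij}-2\langle\partial_iZ,x_j\rho_t\rangle-2\langle\partial_jZ,x_i\rho_t\rangle .$$
The derivative of $M^{-1}$ is $2vM^{-2}$. Using (\ref{AB}), we obtain
$$\dot F=k\dot\E+4\langle\nabla Z,\eta\rangle+2v\|\eta\|^2=k\dot\E-2+2S ,$$
which is the first formula.

Another integration by parts gives
\begin{equation}
M\omega=\frac{\E}{2}\,e-\int u_t\nabla N_t\,dx .
\label{om}
\end{equation}
The increment of the last integral is $-\int(N_{t'}-N_t)\nabla(u_t+u_{t'})\,dx$, so its derivative is $2\int Z\nabla u_t\,dx$. Hence $M\dot\omega=\frac12\dot\E e-2J$. Taking the scalar product with $M^{-1}e=kn$, we get the second formula. \hfill $\Box$ \medskip

The term $2S$ is the analogue of the non-negative derivative found in \S4 of \cite{M}. The next lemma controls the remaining terms.

\begin{lemma}
\label{bend}
$R\ge0$, and $|J|^2\le R\,\|X\|^2$ for almost all $t$.
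\end{lemma}

{\it Proof.} Fix $t_0\in(0,a)$ and a polynomial map $\lambda:\R\to\R^2$. Put $\tilde z=z-\lambda(t)\cdot x'$ and
$$h_t=z\,u_{t_0}-2N_{t_0}+\int_{t_0}^t\dot u\,(\tilde z-\dot u)\,dt' ,$$
where $\dot u$ and $\tilde z$ are taken at the time $t'$. For $t<t_0$ put $h_t=h_{t_0}$. Then $\dot h=0$ at the contact points, and on a chord
$$\dot h=(z-g)\,\gamma, \qquad \gamma=g-\lambda\cdot x' .$$
The function $h_{t_0}$ is affine with the slope $s$ on each chord of $K_{t_0}$. The chords shrink as $t$ grows, and $\dot s=g$. Hence $h_t$ is affine on each chord of $K_t$, with the slope
\begin{equation}
y=s-x'\cdot\int_{t_0}^t\lambda\,dt' .
\label{slope}
\end{equation}

The function $h$ is Lipschitz. For the term $\int\dot u\,\tilde z\,dt'$ this follows by integration by parts. For the other term, if $u^{(1)},u^{(2)}$ denote $u_{t'}$ at two points of $\R^3$, then
$$\int\big((\dot u^{(1)})^2-(\dot u^{(2)})^2\big)dt'=\int(\dot u^{(1)}+\dot u^{(2)})\,d(u^{(1)}-u^{(2)}).$$
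This is $O(\max|u^{(1)}-u^{(2)}|)$, because the bounded semialgebraic function $\dot u$ has uniformly bounded variation in $t$. Further, integrals of bounded semialgebraic functions over bounded intervals are definable, as functions of the parameters, in the structure $\R_{\rm an,exp}$ \cite{CLR}, which is o-minimal \cite{DM}. So the first derivatives of $h$ have locally bounded variation, and (\ref{jump}), (\ref{dir}) apply to $h$.

We claim that for $t>t_0$
\begin{equation}
\frac d{dt}\int|\nabla h_t|^2dx=\int\tilde z^2d\rho_t-\frac{\dot\E}{2}.
\label{key}
\end{equation}
By (\ref{dir}), applied to $h_t$ and to $N_t$, it suffices to prove that the measures
$$\mu_1=-2\,\overline{\dot h}\,\Delta h, \qquad \mu_2=(\tilde z^2-\overline Z)\,\rho_t$$
have the same projection to the space of pairs $(x',t)$.

Over the complement of $\Sigma$, both measures vanish outside the closures of the chords. Consider one chord. On it $\rho_t=\frac12(\rho_++\rho_-)-(z-g)\Delta s$ and $\tilde z=(z-g)+\gamma$. So its contribution to the projection of $\mu_2$ is
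\begin{equation}
f(\rho_++\rho_-)\,\gamma^2-2\zeta\gamma\,\Delta s .
\label{contr}
\end{equation}
Inside the chord, $\Delta h$ is the sum of $z\Delta s$ and a measure independent of $z$. Since $\int\dot h\,dz=0$ and $\int z\dot h\,dz=\zeta\gamma$, the interior of the chord contributes $-2\zeta\gamma\Delta s$ to the projection of $\mu_1$. By (\ref{jump}), the part of $\mu_1$ carried by any hypersurface $t=\tau(x)$ is
\begin{equation}
[\dot h^2]\,|\nabla\tau|^2\,\delta(t-\tau).
\label{sing}
\end{equation}
Thus the two ends contribute $f^2\gamma^2|\nabla\tau|^2/|\partial_z\tau|$, which equals $f\rho_\pm\gamma^2$ by (\ref{ends}). The sum of the three contributions is (\ref{contr}).

Over a graph $t=\tau(x')$ contained in $\Sigma$, the measure $\mu_1$ is again given by (\ref{sing}), and by (\ref{wall})
$$\mu_2=[\tilde z^2Z-Z^2/2]\,|\nabla\tau|^2\,\delta(t-\tau).$$
On every chord $\int(z-g)^2Z\,dz=\frac12\int Z^2dz=2f^5/15$, and therefore
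$$\int(\tilde z^2Z-Z^2/2)\,dz=\zeta\gamma^2=\int\dot h^2dz .$$
Summing over the chords and passing to the limit from either side of the graph, we see that the projections agree here too. This proves (\ref{key}).

Now fix a generic $t$, and let $h^\delta$ be a mollification of $h_t$. By Plancherel's formula, the value of the vector distribution $X$ on $\partial_zh^\delta$ has length at most $\|X\|\,\|\nabla h_t\|_{L^2}$. This value equals
$$\int\partial_zZ\ \nabla h^\delta\,dx+v\int\partial_zh^\delta\,d\eta .$$
On the open set $K_t$, which carries both $Z$ and $\eta$, we have $\partial_zh_t=y$. So the last expression tends to $-\int Z\nabla y\,dx+v\int y\,d\eta$ as $\delta\to0$. This difference vanishes if $y$ is replaced by a linear function, and by (\ref{slope}) $y$ differs from $-u_t$ by a linear function. Thus the limit equals $J$. By (\ref{key}), for almost all $t>t_0$ we have $|J|^2\le\|X\|^2\int|\nabla h_t|^2dx$, where
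$$\int|\nabla h_t|^2dx=\int|\nabla h_{t_0}|^2dx+\int_{t_0}^t\!\int\tilde z^2\,d\rho_{t'}\,dt'-\frac{\E(t)-\E(t_0)}2 .$$
Let $\lambda$ run over a sequence converging to $L$ uniformly on $[t_0,a]$. Then $\int\tilde z^2d\rho_{t'}$ tends to $n\cdot Mn=1/k$. Next let $t_0\to0$ along a sequence. By statement 3 of Lemma \ref{struct}, the right-hand side tends to $R(t)$. Both assertions follow. \hfill $\Box$ \medskip

\begin{proposition}
\label{monot}
Let $\theta=\theta(M(a))<\sqrt3$. Then
$$F(a)+2\beta(a)\ \ge\ \frac{3-\theta^2}{2}\int_0^aS\,dt .$$
\end{proposition}

{\it Proof.} Put $k_a=k(a)$ and
$$G=F-(k_a-k)R+\Big(1+\frac{k_a}{k}\Big)\beta .$$
Then $G(a)=F(a)+2\beta(a)$. By Lemma \ref{struct} and (\ref{om}), $F$ and $\beta$ are $O(t)$ as $t\to0$, while $R$ and $\beta/k$ are $O(t^{1/3})$. So $G(t)\to0$.

We have $\dot k=2v|M^{-1}e|^2=2vk^2|n|^2$. When we differentiate $G$ by Lemma \ref{evol}, the terms with $\dot R$ cancel, and we get
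$$\dot G/2=S+vk^2|n|^2R+J\cdot\big(kn+k_a(n-|n|^2e)\big).$$
The vector $n-|n|^2e$ is orthogonal to $n$ and has length $|n||L|$. Moreover, $k_a|L|\le\theta k$, since $M(t)=M(a)+rI$ for some $r\ge0$. So the vector multiplying $J$ has length at most $k|n|\sqrt{1+\theta^2}$. Put $Y=k|n|\sqrt{vR}$. By Lemma \ref{bend}, $|J|\le\sqrt{vRS}$, and therefore
$$\dot G/2\ \ge\ S+Y^2-\sqrt{1+\theta^2}\ Y\sqrt S\ \ge\ \frac{3-\theta^2}{4}\,S .$$
It remains to integrate over $(0,a)$. \hfill $\Box$

\section{From point masses to inclusions}
\label{limit}

Let $\Omega$ be as in Theorem \ref{ineq}, and let $N$ again be its potential. Denote by $\ell$ the affine function equal to $u$ on $\Omega$, and put $a=\partial_z\ell$ and $W=\ell-u$. The following lemma and its proof are taken from \cite{M}, Lemma 3.1; the case of Lipschitz domains is attributed there to Ma.

\begin{lemma}
\label{conc}
$a>0$, and $W$ is non-decreasing on every vertical line. In other words, $N-az^2/2$ is concave in $z$.
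\end{lemma}

{\it Proof.} The function $W$ is continuous and belongs to $H^1_{\rm loc}$. Both $W$ and $\nabla W$ vanish almost everywhere on $\Omega$, and $\Delta W=-\partial_z\chi_\Omega$. In particular, $a|\Omega|=\int_\Omega\partial_zu=\|\chi_\Omega\|^2>0$. For $\alpha>0$ put $\varphi_\alpha=W(\cdot+\alpha e)-W$. For $\alpha$ in a bounded interval, the negative parts $\varphi_\alpha^-$ vanish outside a fixed ball. Testing the equation for $\varphi_\alpha$ with $\varphi_\alpha^-$, we get
\begin{align*}
\int|\nabla\varphi_\alpha^-|^2dx&=\int\big(\chi_\Omega(x+\alpha e)-\chi_\Omega(x)\big)\,\partial_z\varphi_\alpha^-\,dx\\
&=\int_\Omega\big(\partial_zW^+(x-\alpha e)-\partial_zW^-(x+\alpha e)\big)\,dx .
\end{align*}
The integral of the last expression over $0<\alpha<b$ equals $-\int_\Omega(W^+(x-be)+W^-(x+be))\,dx\le0$. Hence $\varphi_\alpha\ge0$. \hfill $\Box$ \medskip

{\it Proof of Theorem \ref{ineq}.} Divide $\R^3$ into cubes of side $\varepsilon$, and replace the part of $\Omega$ in each cube by an equal point mass at the centroid of this part. Let $N^\varepsilon$ be the potential of these masses. Then $N^\varepsilon\le N+C\varepsilon$ everywhere. Every vertical segment of length $\varepsilon$ contains a point whose distance from all the masses is at least a fixed multiple of $\varepsilon$, and at such a point $N^\varepsilon\ge N-C\varepsilon$. By Lemma \ref{conc} and the Lipschitz property of $N$, these two bounds give $|N^\varepsilon_a-N|\le C\varepsilon$. For $a/2\le t\le a$ the sets $K^\varepsilon_t$ lie in a fixed ball, so the functions $Z$ are uniformly bounded, and
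$$|N_t^\varepsilon-N|\le C(\varepsilon+a-t).$$
Both $\rho_t^\varepsilon$ and $\chi_\Omega$ are positive measures of mass $|\Omega|$. Hence the energy of their difference is at most $2|\Omega|\max|N_t^\varepsilon-N|$. So, as $\varepsilon\to0$ and $t\to a$, the quantities $M$, $A$, $F$ and, by (\ref{om}), $\omega$ converge to those of $\chi_\Omega$. For $\chi_\Omega$ we have $\omega=\nabla\ell$, therefore $\beta\to0$. Since $\theta$ is continuous, Proposition \ref{monot} gives
$$F\ \ge\ \frac{3-\theta(M)^2}{2}\ \limsup_{\varepsilon\to0}\int_0^aS^\varepsilon dt\ \ge\ 0 .$$

Suppose that $F=0$. Then we can choose $t_\varepsilon\to a$ such that $S^\varepsilon(t_\varepsilon)\to0$ and (\ref{AB}) holds at $t_\varepsilon$. By (\ref{AB}), the norms $\|\eta\|$ at these times are bounded. The inequality $\sqrt v=\|\nabla Z\|\le\|X\|+v\|\eta\|$ can be written as $1\le\sqrt S+\sqrt v\,\|\eta\|$, so $v$ is bounded away from zero. Thus $\|X/v\|\to0$, and
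$$\partial_z\curl\eta=\curl\partial_z(X/v)\to0$$
in the sense of distributions. The limit of $\eta$ is $M^{-1}x\,\chi_\Omega$. Its curl is independent of $z$ and has compact support, so it vanishes: $\nabla\chi_\Omega\times M^{-1}x=0$. This means that $\chi_\Omega$ is invariant under the rotations preserving the form $Q(x)=x\cdot M^{-1}x$, and hence is almost everywhere a function of $Q$.

Let $E$ be the ellipsoid on which $Q$ is less than its essential supremum over $\Omega$. The continuous function $W$ vanishes on the support of $\chi_\Omega$, which contains $\partial E$. By Lemma \ref{conc} it vanishes in all of $E$. Therefore $\partial_z\chi_\Omega=-\Delta W=0$ in $E$. A function of $Q$ on $E$ which does not depend on $z$ is constant, so $\Omega=E$ up to a set of measure zero. \hfill $\Box$

\section{Examples of admissible inclusions}
\label{exam}

Let $\lambda_{\min}$ and $\lambda_{\max}$ be the extreme eigenvalues of $M$.

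\begin{proposition}
\label{adm}
An inclusion is admissible if
$$\lambda_{\max}\le5\lambda_{\min} \qquad\mbox{or}\qquad \sqrt{M_{13}^2+M_{23}^2}\le\lambda_{\min}.$$
In particular, if such an inclusion is uniformly strained by a volume-preserving transformation strain $(\ref{strain})$, then it is an ellipsoid.
\end{proposition}

{\it Proof.} The function $\theta$ is invariant under the scaling of $M$, so let $\lambda_{\min}=1$. Write $k_r=k(M+rI)$ and $L_r=L(M+rI)$. Let $\Lambda$ be the random eigenvalue of $M$ whose probabilities are the squared coordinates of $e$ in an orthonormal eigenbasis. Then $k_r$ is the mean and $k_r^2|L_r|^2$ is the variance of $1/(\Lambda+r)$.

Suppose that $\lambda_{\max}\le5$, and put $y=1/k_r-r\in[1,5]$. The variance of a random variable does not exceed the product of the distances from its mean to the ends of an interval containing its values. Hence
$$|L_r|^2\le\frac{(y-1)(5-y)}{(1+r)(5+r)} .$$
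By Jensen's inequality, $y$ does not exceed the mean of $\Lambda$. Since $1/\Lambda\le(6-\Lambda)/5$, we get $k_0\le(6-y)/5$. The fraction $(1+r)(5+r)/(y+r)^2$ is a concave function of $1/(y+r)\in(0,1/y]$ for fixed $y$, so it is at least $\min(1,5/y^2)$. Therefore
$$\frac{k_0^2|L_r|^2}{k_r^2}\le\frac{(y-1)(5-y)(6-y)^2}{25}\,\max\Big(1,\frac{y^2}5\Big).$$
On $[1,5]$ we have $(y-1)(6-y)^3\le27\cdot625/256$, $(y-1)(5-y)\le4$ and $y(6-y)\le9$. So $\theta^2\le\max(675/256,\,324/125)<3$.

Suppose now that $|m|\le1$. Then $|L_r|\le1/(1+r)$. The derivative of $1/k_r$ in $r$ is $1+|L_r|^2$, so $1/k_r\le1/k_0+r+r/(1+r)$. Since $k_0\le1$, we obtain $k_0|L_r|/k_r\le1+r/(1+r)^2\le5/4$.

The last assertion follows from Theorem \ref{main}. \hfill $\Box$

\begin{remark} \rm
Admissibility involves only the second moments. So the inclusions covered by Theorem \ref{main} may have cavities, handles and irregular boundaries, and may be far from every ellipsoid. The bound $\sqrt3$ comes from the last estimate in Proposition \ref{monot}; we do not know whether Theorem \ref{ineq} holds without it.
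\end{remark}

\begin{thebibliography}{99}

\bibitem{AFP} L.~Ambrosio, N.~Fusco, D.~Pallara, {\it Functions of bounded variation and free discontinuity problems}, Oxford Univ. Press, 2000.

\bibitem{ACK} H.~Ammari, Y.~Capdeboscq, H.~Kang, H.~Lee, G.W.~Milton, H.~Zribi, {\it Progress on the strong Eshelby's conjecture and extremal structures for the elastic moment tensor}, J. Math. Pures Appl. 94 (2010), 93--106.

\bibitem{CLR} G.~Comte, J.-M.~Lion, J.-P.~Rolin, {\it Nature log-analytique du volume des sous-analytiques}, Illinois J. Math. 44 (2000), 884--888.

\bibitem{vdD} L.~van den Dries, {\it Tame topology and o-minimal structures}, Cambridge Univ. Press, 1998.

\bibitem{DM} L.~van den Dries, C.~Miller, {\it On the real exponential field with restricted analytic functions}, Israel J. Math. 85 (1994), 19--56.

\bibitem{E57} J.D.~Eshelby, {\it The determination of the elastic field of an ellipsoidal inclusion, and related problems}, Proc. Roy. Soc. London A 241 (1957), 376--396.

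\bibitem{E61} J.D.~Eshelby, {\it Elastic inclusions and inhomogeneities}, in: Progress in Solid Mechanics, vol. II, North-Holland, 1961.

\bibitem{KM} H.~Kang, G.W.~Milton, {\it Solutions to the P\'olya--Szeg\H{o} conjecture and the weak Eshelby conjecture}, Arch. Ration. Mech. Anal. 188 (2008), 93--116.

\bibitem{Liu} L.P.~Liu, {\it Solutions to the Eshelby conjectures}, Proc. Roy. Soc. A 464 (2008), 573--594.

\bibitem{M} H.~Mortazavi, {\it An inequality for equilibrium measures and the strong Eshelby conjecture for inclusions that do not rotate}, preprint, 2026, arXiv:2612.48237.

\bibitem{YHW} T.~Yuan, K.~Huang, J.~Wang, {\it A constrained proof of the strong version of the Eshelby conjecture for the three-dimensional isotropic medium}, arXiv:2203.00365.

\end{thebibliography}

\end{document}
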